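\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\W}{\mathsf W}
\newcommand{\Q}{\mathsf Q}
\newcommand{\G}{\mathbb G}
\begin{document}
\title{Note on the Existence of Multi-solitons in 2-component 2-dimensional
Long Wave-Short Wave Resonance Interaction Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-parameter family of two-component two-dimensional long wave-short wave resonance systems is considered. It contains the two-layer fluid system of Maruno, Ohta and Oikawa and their integrable system. All couplings and wave numbers that admit bright multi-soliton solutions are determined, and a nonsingular determinant solution is given in every case. This proves the conjecture that the fluid system has no general multi-soliton solution, and identifies the exceptions. On any background, an irreducible tau function common to both short waves of the fluid system is shown to give a long wave that depends on only two variables.

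\medskip\noindent
2020 Mathematics Subject Classification. 35Q51, 35Q55, 37K40
\end{abstract}

\section{Introduction}

Vector soliton equations in two dimensions arise when several wave packets resonate with one long wave. For two surface wave packets and an interfacial wave in a two-layer fluid, Maruno, Ohta and Oikawa \cite{MOO} studied the system
\begin{equation}\label{fluid}
\begin{gathered}
\ii(S^{(1)}_t+S^{(1)}_y)-S^{(1)}_{xx}+LS^{(1)}=0,\qquad
\ii(S^{(2)}_t-S^{(2)}_y)-S^{(2)}_{xx}+LS^{(2)}=0,\\
L_t=2(|S^{(1)}|^2+|S^{(2)}|^2)_x .
\end{gathered}
\end{equation}
It is the case $\kappa=0$, with $Q$ dropped, of
\begin{equation}\label{family}
\begin{gathered}
\ii(S^{(1)}_t+S^{(1)}_y)-S^{(1)}_{xx}+LS^{(1)}=2\ii\kappa S^{(2)*}Q,\\
\ii(S^{(2)}_t-S^{(2)}_y)-S^{(2)}_{xx}+LS^{(2)}=2\ii\kappa S^{(1)*}Q,\\
L_t=2(|S^{(1)}|^2+|S^{(2)}|^2)_x,\qquad Q_x=S^{(1)}S^{(2)},
\end{gathered}
\end{equation}
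where $\kappa$ is real and ${}^*$ denotes the complex conjugate. For $\kappa=1$ they constructed Wronskian solutions with $M$ solitons on $S^{(1)}$ and $N$ on $S^{(2)}$, and gave a regularity condition for $M=N=1$. For $\kappa=0$ they found line solitons, and conjectured that no general multi-soliton solution exists.

When the short waves have equal transverse velocities, multi-solitons are known in Wronskian and Gram form \cite{OMO,KVSL,SKVL}. For unequal velocities, Sakkaravarthi et al.\ \cite{SKVL} found that the Painlev\'e test fails. A later claim that (\ref{fluid}) passes it \cite{SSSS} was contested in \cite{RS}. The test concerns a generic singular manifold, so it does not decide which soliton solutions exist.

In this paper we decide this question (Theorem \ref{main}). For $M,N\ge1$, the system (\ref{family}) has an $(M+N)$-soliton solution for all wave numbers if $\kappa=1$, and for none if $\kappa\ne0,1$. For $\kappa=0$ it has one on exactly two explicit families of wave numbers. No bound on the degree of the tau functions is assumed. We then treat individual solutions of (\ref{fluid}) on any background, such as dark solitons, breathers, lumps and dromions (Theorem \ref{rigid}).

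\section{Gram Determinant Solutions}

Put $u_1=S^{(1)}$, $u_2=S^{(2)*}$, $Q_{12}=Q$, $Q_{21}=Q^*$, $c_1=1$, $c_2=-1$, and
$D_\sigma=\partial_y+c_\sigma\partial_t$ (an ordinary derivative). Then (\ref{family}) reads
\begin{equation}\label{sys}
\begin{gathered}
\ii D_\sigma u_\sigma-u_{\sigma,xx}+Lu_\sigma
=\ii\kappa\sum_\tau(c_\sigma-c_\tau)Q_{\sigma\tau}u_\tau,\\
Q_{\sigma\tau,x}=u_\sigma u_\tau^*,\qquad L_t=2\sum_\sigma(|u_\sigma|^2)_x .
\end{gathered}
\end{equation}
In this section the number of components and the real constants $c_\sigma$ may be arbitrary. The construction is the usual Gram form of multi-component KP solutions \cite{Hirota}; for equal $c_\sigma$ it is that of \cite{KVSL}.

The $j$th soliton has a type $\sigma_j$, an amplitude $a_j\in\mathbb C$, and an exponential
\begin{equation}\label{seeds}
\begin{gathered}
E_j=a_je^{\theta_j},\qquad \theta_j=p_jx+q_jy+r_jt,\\
\ii(q_j+c_{\sigma_j}r_j)=p_j^2,\qquad {\rm Re}\,p_j>0>{\rm Re}\,r_j .
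\end{gathered}
\end{equation}
The signs are those of a regular soliton, expanded at $x=-\infty$. Let $E$ be the column of the $E_j$, and let $e_\sigma$ be the column with entry $1$ where $\sigma_j=\sigma$ and $0$ elsewhere. Define
\[
\A_{jk}=\frac{E_jE_k^*}{p_j+p_k^*},\qquad
\B_{jk}=-\frac{\delta_{\sigma_j\sigma_k}}{r_j^*+r_k},\qquad
\W=(I+\A\B)^{-1},
\]
and $\chi=\W E$, $\Q=\W\A$. We verify that
\begin{equation}\label{gram}
F=\det(I+\A\B),\quad L=-2(\log F)_{xx},\quad
u_\sigma=e_\sigma^T\chi,\quad Q_{\sigma\tau}=e_\sigma^T\Q e_\tau
\end{equation}
solve (\ref{sys}) for $\kappa=1$.

Both $\A=\int_{-\infty}^xEE^\dagger dx$ and
$\B_{jk}=\delta_{\sigma_j\sigma_k}\int_0^\infty e^{(r_j^*+r_k)s}ds$ are positive semidefinite, so $F\ge1$. The matrix $\Q$ is Hermitian and $\Q_x=\chi\chi^\dagger$, which is the equation for $Q_{\sigma\tau}$. With $R={\rm diag}(r_j)$ we have $\A_t=R\A+\A R^\dagger$ and $\B R+R^\dagger\B=-\sum e_\sigma e_\sigma^T$. Hence
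$(\log F)_t=-\sum e_\sigma^T\Q e_\sigma$, which gives the equation for $L$.

Now fix $\sigma$, and put $\Delta={\rm diag}((c_\sigma-c_{\sigma_j})r_j)$. Then
\[
\ii D_\sigma E=E_{xx}+\ii\Delta E,\qquad
\ii D_\sigma\A=E_xE^\dagger-EE_x^\dagger+\ii(\Delta\A+\A\Delta^\dagger).
\]
With $g=(\log F)_x=E^\dagger\B\chi$, $h=E^\dagger\B\W E_x$ and $\tilde h=E_x^\dagger\B\chi$, we find $\chi_x=\W E_x-g\chi$, $g_x=h+\tilde h-g^2$, and
\begin{align*}
\chi_{xx}&=\W E_{xx}-g\W E_x-(h+g_x-g^2)\chi,\\
\ii D_\sigma\chi&=\W E_{xx}-g\W E_x+\tilde h\chi+\ii\W(\Delta-\A\Delta^\dagger\B)\chi .
\end{align*}
Since $\W=I-\Q\B$, it follows that
\[
\ii D_\sigma\chi-\chi_{xx}+L\chi=\ii\Delta\chi-\ii\Q(\B\Delta+\Delta^\dagger\B)\chi .
\]
Multiply by $e_\sigma^T$, and use $e_\sigma^T\Delta=0$ and
$\B\Delta+\Delta^\dagger\B=-\sum_\tau(c_\sigma-c_\tau)e_\tau e_\tau^T$. This gives the first equation of (\ref{sys}).

Thus (\ref{gram}) is a nonsingular solution for any number of solitons and components. If all $c_\sigma$ are equal, or all solitons have one type, it is a solution for every $\kappa$.

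For example, one soliton of each type gives
\begin{equation}\label{two}
F=1+b_{11}|E_1|^2+b_{22}|E_2|^2+Cb_{11}b_{22}|E_1E_2|^2,\qquad
C=\frac{|p_1-p_2|^2}{|p_1+p_2^*|^2},
\end{equation}
where $b_{jk}=-1/[(p_j+p_k^*)(r_j+r_k^*)]$. The coefficient $C$ agrees with that in \cite{MOO}.

\section{Solitons in the case $\kappa\neq1$}

We return to two components with $c_1=1$, $c_2=-1$. Take $M$ exponentials (\ref{seeds}) of type 1 and $N$ of type 2. An \emph{$(M+N)$-soliton solution} is a solution
\[
L=-2(\log F)_{xx},\qquad u_\sigma=G_\sigma/F,\qquad Q=K/F,
\]
valid for all amplitudes $a_j$, in which $F,G_\sigma,K$ are entire functions of the $E_j,E_j^*$ with the following properties.
\begin{itemize}
\item $F$ is real, $F(0)=1$, and the linear part of $G_\sigma$ is $\sum_{\sigma_j=\sigma}E_j$.
\item Multiplying each $E_j$ by $e^{\ii\phi_{\sigma_j}}$ multiplies $F,G_\sigma,K$ by $1,e^{\ii\phi_\sigma},e^{\ii(\phi_1-\phi_2)}$.
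\end{itemize}
For $\kappa=0$ we omit $Q$ and $K$. This is Hirota's expansion, except that it need not terminate. The solution (\ref{gram}) has this form.

\begin{theorem}\label{main}
Let $M,N\ge1$. The system (\ref{family}) has an $(M+N)$-soliton solution with the wave numbers (\ref{seeds}) if and only if $\kappa=1$, or $\kappa=0$ and one of the following holds:
\begin{align*}
{\rm(V)}\quad& r_j+vp_j=\ii\omega_{\sigma_j}\ \text{ for all $j$, with some real }v,\omega_1,\omega_2;\\
{\rm(W)}\quad& q_j+wp_j=\ii\omega_{\sigma_j}\ \text{ for all $j$, with some real }w,\omega_1,\omega_2 .
\end{align*}
In each case there is a solution in which $F\ge1$ is a determinant of order $M+N$.
\end{theorem}

Under (V) all solitons have the same velocity along the $x$-axis, and $L=L(x-vt,y)$. Under (W) they are parallel, and $L=L(x-wy,t)$. These are reductions to the Manakov system and to the two-component Yajima-Oikawa system. Each family has $2(M+N)+3$ real parameters, out of $4(M+N)$.

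\paragraph{Construction of the solutions.}
The case $\kappa=1$ is Section 2. Let $\kappa=0$ and assume (V). Put $\gamma=-vx+(v^2-2\omega_2)y$. If $(\partial_t+v\partial_x)f=\ii\omega_2f$, then
\[
(\ii D_1-\partial_x^2)(e^{\ii\gamma}f)=e^{\ii\gamma}(\ii D_2-\partial_x^2)f .
\]
So we may replace each $E_j$ of type 2 by $e^{\ii\gamma}E_j$ and apply (\ref{gram}) with $c_1=c_2=1$. Call the result $u_1,\tilde u_2,L$. Every monomial of $u_2=e^{-\ii\gamma}\tilde u_2$ satisfies the condition on $f$. Hence $u_1,u_2,L$ solve (\ref{fluid}).

Under (W), put $\gamma=-wx+(w^2+2\omega_2)y$. If $(\partial_y+w\partial_x)f=-\ii\omega_2f$, then
\[
(\ii D_1-\partial_x^2)(e^{\ii\gamma}f)=e^{\ii\gamma}(-\ii D_2-\partial_x^2)f .
\]
We now replace each $E_j$ of type 2 by $e^{\ii\gamma}E_j^*$, and obtain $S^{(2)}=e^{-\ii\gamma}\tilde u_2$ in the same way. For $M=N=1$ the results are (\ref{two}) with
\[
C=\frac{|p_1-p_2+\ii v|^2}{|p_1+p_2^*+\ii v|^2}\quad\text{for (V)},\qquad
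C=\frac{|p_1-p_2^*+\ii w|^2}{|p_1+p_2+\ii w|^2}\quad\text{for (W)}.
\]

\paragraph{Conditions at a pole.}
For the converse we complexify, and regard starred quantities as independent. Let $x=X(y,t)$ be a simple zero of $F$, and put $z=x-X$. Then
$L=2z^{-2}+L_0+L_1z+\cdots$. The first formula below is the known Calogero-Moser equation for the zeros of a tau function; see \cite{Kri}.

\begin{lemma}\label{pole}
{\rm(a)} If $\pm\ii D_\sigma u-u_{xx}+Lu=0$ has a solution with a simple pole at $z=0$, then $D_\sigma^2X=-2L_1$. If this holds for both values of $\sigma$, then $X_{yt}=0$.

{\rm(b)} Let $\kappa=0$, let $u_\sigma,u_\sigma^*$ solve (\ref{sys}) with at most simple poles at $z=0$, and let $u_1$ have a pole there. Then the product $m_2$ of the residues of $u_2$ and $u_2^*$ satisfies $\partial_y\partial_tm_2=0$.
\end{lemma}

\begin{proof}
Write a dot for $D_\sigma$, and $u=\alpha/z+\alpha_0+\alpha_1z+\cdots$. The coefficients of $z^{-2},z^{-1},z^0$ give
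\begin{equation}\label{laurent}
\begin{gathered}
2\alpha_0=\mp\ii\alpha\dot X,\qquad 2\alpha_1=\mp\ii\dot\alpha-L_0\alpha,\\
\pm\ii(\dot\alpha_0-\alpha_1\dot X)+L_0\alpha_0+L_1\alpha=0 .
\end{gathered}
\end{equation}
Elimination gives $\alpha(\ddot X+2L_1)=0$. Since $D_1^2-D_2^2=4\partial_y\partial_t$, this proves (a).

Let $\langle\cdot\rangle$ denote the residue at $z=0$, and put $\rho_\sigma=u_\sigma u_\sigma^*$ and $J_\sigma=u_{\sigma,x}u_\sigma^*-u_\sigma u^*_{\sigma,x}$. By (\ref{laurent}), $\langle\rho_\sigma\rangle=0$, so the product of the residues is $m_\sigma=\langle x\rho_\sigma\rangle$. The linear equations give
\[
\ii D_\sigma\rho_\sigma=J_{\sigma,x},\qquad
\ii D_\sigma J_\sigma=(\rho_{\sigma,xx}-4u_{\sigma,x}u^*_{\sigma,x})_x-2L_x\rho_\sigma .
\]
Hence $D_\sigma^2m_\sigma=-2\langle L_x\rho_\sigma\rangle$. From $L_t=2(\rho_1+\rho_2)_x$ we obtain
\[
\partial_t\langle x^2L\rangle=-4(m_1+m_2),\qquad
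\partial_t\langle L^2\rangle=2(D_1^2m_1+D_2^2m_2).
\]
Now $\langle x^2L\rangle=4X$ and $\langle L^2\rangle=4L_1$, so (a) says $D_1^2\langle x^2L\rangle+2\langle L^2\rangle=0$. The $t$-derivative of this relation is $4(D_2^2-D_1^2)m_2=0$.
\end{proof}

\paragraph{Necessity.}
Suppose that an $(M+N)$-soliton solution exists. By analyticity it remains a solution when the $E_j$ and $E_j^*$ have independent amplitudes, so we may set any of them to zero.

In the expansion at $E=E^*=0$, each coefficient of $L$ is determined by terms of lower order, because the $t$-exponents have negative real parts. The coefficient of a monomial $e^\theta$ in $u_\sigma$ is determined in the same way if its \emph{symbol} $\ii D_\sigma\theta-\theta_x^2$ is nonzero. For $u_\sigma^*$ we replace $\ii$ by $-\ii$. Finally, $L$ determines $F$.

For $j,k$ of the same type $\sigma$, put $\theta_{jk}=\theta_j+\theta_k^*$, and let $\Theta_\sigma$ be the set of these forms. Write each of them as $\theta=P(x-w(\theta)y-v(\theta)t)$. Then (V) says that $v(\theta)$ is constant on $\Theta_1\cup\Theta_2$, and (W) says the same of $w(\theta)$. Call $\theta,\theta'$ \emph{linked} if $w(\theta)=w(\theta')$ or $v(\theta)=v(\theta')$. On a plane $\theta={\rm const}$, parametrized by $(y,t)$, we have
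\begin{equation}\label{linked}
\partial_y\partial_te^{\theta'}=0\quad\Longleftrightarrow\quad\theta,\theta'\text{ are linked}.
\end{equation}
We shall also use the following elementary fact.
\begin{quote}
$(*)$ If any two elements of a set are related by one of two equivalence relations, then one of these relations has a single class.
\end{quote}

\emph{Step 1: one soliton.}
Keep only $E_j,E_k^*$ of type $\sigma$. Put $\theta=\theta_{jk}$, $P=p_j+p_k^*$ and $Y=b_{jk}E_jE_k^*$. The symbols of $E_jY^n$ and $E_k^*Y^n$ are $-n(n+1)P^2$. So the solution is unique, and by (\ref{gram}) it is
\[
F=1+Y,\qquad u_\sigma=E_j/F,\qquad u_\sigma^*=E_k^*/F .
\]
Now also keep one $E_l$ of the other type $\tau$. These fields do not change, and $u_\tau=E_lU(Y)$ with $U(0)=1$. The symbol of $E_lY^n$ is
\[
-nP(\mu+nP),\qquad \mu=2p_l-\ii D_\tau\theta/P .
\]
Assume that $v(\theta)$ or $w(\theta)$ is real, as is the case when $j=k$. We have $\ii D_\sigma\theta/P=p_j-p_k^*$ and
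$D_\tau\theta=D_\sigma\theta+(c_\tau-c_\sigma)\theta_t=2\theta_y-D_\sigma\theta$. Therefore
\[
|{\rm Re}(\ii D_\tau\theta/P)|=|{\rm Re}(p_j-p_k^*)|<{\rm Re}\,P,
\]
and the symbol is nonzero for $n\ge1$. For $\kappa=0$ the unique solution is then
\begin{equation}\label{jost}
U=1-\frac{2P}{\mu+P}\,\frac{Y}{1+Y},
\end{equation}
which has a pole at $Y=-1$. The same holds for $u_\tau^*$ if we keep one $E_m^*$ of type $\tau$ instead of $E_l$.

\emph{Step 2: if $\kappa\ne0$, then $\kappa=1$.}
Take $j=k$ and $\sigma=1$ in Step 1. Then $Q^*=E_lE_j^*V(Y)$, and
\begin{equation}\label{probe}
\ii D_2u_2-u_{2,xx}+Lu_2=-2\ii\kappa Q^*u_1,\qquad
(p_l+p_j^*+PY\partial_Y)V=\frac{U}{1+Y}.
\end{equation}
The only possible singularities of $U,V$ are simple poles at $Y=-1$. Suppose that $U$ is entire. Then $V$ is entire and $U(-1)=0$. The linear system (\ref{probe}) has a regular singularity at $Y=\infty$, so $U,V$ are polynomials, of degrees $n\ge1$ and $n-1$. The leading term of the first equation then requires the symbol of $E_lY^n$ to vanish, which is false. Thus $u_2$ has a pole.

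At this pole let $u_1,u_1^*,u_2$ have residues $\alpha,\beta,\gamma\ne0$ and constant terms $\alpha_0,\beta_0,\gamma_0$. The equation for $L$ gives $\alpha\beta=-X_t$, and $Q^*=-\beta\gamma/z+\cdots$. The terms in $z^{-2}$ of the short wave equations give
\[
2\beta_0=\ii\beta D_1X,\qquad 2\gamma_0=-\ii\gamma(D_2X+2\kappa X_t).
\]
The residue of $Q^*_x=u_1^*u_2$ must vanish, and it equals
$\beta\gamma_0+\beta_0\gamma=\ii\beta\gamma(1-\kappa)X_t$. Since $X_t=v(\theta_{jj})>0$, we get $\kappa=1$. From now on let $\kappa=0$.

\emph{Step 3: solitons of the same type.}
Keep $E_j,E_j^*,E_k^*$ of type $\sigma$, with $k\ne j$, and one $E_l$ of the other type $\tau$. Put $Y=b_{jj}E_jE_j^*$, $a={\rm Re}\,p_j$ and $s=p_k^*+\ii\,{\rm Im}\,p_j$. At first order in $E_k^*$, the monomials to be determined are $E_k^*Y^n$ $(n\ge1)$ in $u_\sigma^*$ and $E_j^2E_k^*Y^n$ $(n\ge0)$ in $u_\sigma$. Their symbols are
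\[
-4na(s+na),\qquad -2\left[(s+(n+1)a)^2+n(n+2)a^2\right].
\]
Both are nonzero, since ${\rm Re}\,s>0$. So to this order $F$ is given by (\ref{gram}), that is, $F=1+Y+b_{jk}E_jE_k^*$.

Let $\epsilon$ be the amplitude of $E_k^*$. For small $\epsilon$ there is a simple zero $X=X_0+\epsilon X_1+\cdots$, where $x=X_0$ is a plane on which $Y=-1$. Here $X_1$ is a nonzero multiple of $e^{\theta_{jk}}$ restricted to that plane. By Step 1 and continuity, both $u_\sigma$ and $u_\tau$ have poles at $x=X$. Lemma \ref{pole}(a) and (\ref{linked}) show that $\theta_{jj}$ and $\theta_{jk}$ are linked.

Put $w_j=w(\theta_{jj})$ and $v_j=v(\theta_{jj})$, so that $q_j+w_jp_j$ and $r_j+v_jp_j$ are purely imaginary. The equality $w(\theta_{jk})=w_j$ means $q_k+w_jp_k=q_j+w_jp_j$. This says that the pair $(w_j,q_j+w_jp_j)$ is the same for $j$ and $k$. Likewise, $v(\theta_{jk})=v_j$ says this of the pair $(v_j,r_j+v_jp_j)$. By $(*)$, one of $w(\theta),v(\theta)$ is a real constant on $\Theta_\sigma$.

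\emph{Step 4: solitons of different types.}
Keep $E_j,E_k^*$ of type 1 and $E_l,E_m^*$ of type 2. Let $\epsilon$ be the product of the amplitudes of the last two. By Step 3, formula (\ref{jost}) and its analogue for $u_2^*$ apply with $\theta=\theta_{jk}$. So at the simple zero of $F$ near a plane $Y=-1$,
\[
m_2=\epsilon\,c\,e^{\theta_{lm}}\big|_{Y=-1}+O(\epsilon^2),
\]
with a constant $c\ne0$. Lemma \ref{pole}(b) and (\ref{linked}) show that $\theta_{jk}$ and $\theta_{lm}$ are linked.

Thus any two elements of $\Theta_1\cup\Theta_2$ are linked. By $(*)$, (V) or (W) holds. This proves Theorem \ref{main}.\hfill$\Box$

\section{Other Solutions of the Fluid System}

We now drop the free amplitudes and the zero background. An \emph{exponential polynomial} is a finite sum of terms $\pi e^\theta$, where $\pi$ is a polynomial and $\theta$ is a complex linear form in $x,y,t$. Divisibility refers to the ring of these functions, whose units are the $ce^\theta$ with $c\ne0$.

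\begin{theorem}\label{rigid}
Let $F,G_1,G_2$ be exponential polynomials, with $F$ irreducible and dividing neither $G_1$ nor $G_2$. Suppose that $L=-2(\log F)_{xx}$ and $S^{(\sigma)}=G_\sigma/F$ satisfy the first two equations of (\ref{fluid}). Then
\[
L=f(x-A(y),t)\qquad\text{or}\qquad L=f(x-B(t),y),
\]
where $A$ or $B$ is a polynomial of degree at most two. The degree can be taken at most one, unless $F$ is a unit times a polynomial in $x$ with coefficients depending on $y,t$.
\end{theorem}

In particular, a lump or dromion of the long wave with such a tau function can only translate rigidly along the $x$-axis. For a nonzero short wave that decays as $x\to\pm\infty$, the condition $F\nmid G_\sigma$ is automatic.

We use the following theorem of Ax \cite{Ax}. If holomorphic germs $f_1,\dots,f_d$ are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(f_1,\dots,f_d,e^{f_1},\dots,e^{f_d})$ has transcendence degree at least $d$ plus the rank of their Jacobian matrix. We also need a lemma on finitely many poles.

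\begin{lemma}\label{finite}
Let $x_k=A_k(y)+B_k(t)$, $1\le k\le n$, be holomorphic germs. Suppose that each $\Phi_k=\sum_{l\ne k}\varphi(x_k-x_l)$ is a function of $y$ plus a function of $t$, where either
\begin{itemize}
\item[\rm(i)] $\varphi(z)=e^z(e^z+1)/(e^z-1)^3$ and the $e^{x_k}$ are distinct, or
\item[\rm(ii)] $\varphi(z)=z^{-3}$, and the $x_k$ are distinct and are all the sums $A_i(y)+B_j(t)$ formed from two finite lists.
\end{itemize}
Then all differences $x_k-x_l$ are independent of $y$, or all are independent of $t$.
\end{lemma}

\begin{proof}
Regard $\Phi_k$ as a rational function of $a=(e^{A_k})$, $b=(e^{B_k})$ in case (i), and of $a=(A_i)$, $b=(B_j)$ in case (ii). The identity
\begin{equation}\label{four}
\Phi_k(a,b)-\Phi_k(a',b)-\Phi_k(a,b')+\Phi_k(a',b')=0
\end{equation}
extends to the Zariski closures of the curves $a(y)$ and $b(t)$. We restrict it to irreducible algebraic curves in these closures, each passing through two general points. Since $\varphi$ is odd, when $\Phi_k$ is summed over a set of indices, the terms with $l$ in that set cancel. Suppose that the conclusion is false.

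(i) By $(*)$, we may assume that $a_1/a_2$ and $b_1/b_2$ are both nonconstant. On the smooth complete models of the curves, take local parameters $s,\tau$ at a zero of $a_1/a_2$ and at a pole of $b_1/b_2$. Let $\mu_k,\nu_k$ be the orders of $a_k,b_k$ there. Then $m=\nu_2-\nu_1$ and $m'=\mu_1-\mu_2$ are positive.

Let $I$ be the set of $k$ with $m\mu_k+m'\nu_k=m\mu_1+m'\nu_1$. Let $I_0\subset I$ be the subset on which $\mu_k$ is largest. It is a proper subset, since $1,2\in I$. Put $s=\epsilon^ms_0$ and $\tau=\epsilon^{m'}\tau_0$. As $\epsilon\to0$,
\[
\sum_{k\in I_0}\Phi_k\to\psi(\xi)=\sum_{k\in I_0}\ \sum_{l\in I\setminus I_0}
\varphi\big((\mu_k-\mu_l)\xi+c_{kl}\big),\qquad
\xi=\log s_0-\frac m{m'}\log\tau_0,
\]
with constants $c_{kl}$. Now (\ref{four}) gives $\psi''=0$. But each term has triple poles with the positive leading coefficient $2(\mu_k-\mu_l)^{-3}$, and these cannot cancel.

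(ii) Take a point of the first curve at which some $A_i-A_1$ has a pole. Near it, $A_i-A_1=\xi_i\alpha+o(\alpha)$ with $\alpha\to\infty$, where the $\xi_i$ are not all equal. Let $\Xi$ be the set of their values, with multiplicities $n_\xi$. Define $\beta$, $\eta_j$, $H$ and $m_\eta$ from the $B_j$ in the same way. By symmetry assume $|\Xi|\ge|H|\ge2$.

Sum (\ref{four}) over the $(i,j)$ with $(\xi_i,\eta_j)=(\xi,\eta)$. Let $\alpha,\beta$ tend to infinity at the same rate, and keep the part of degree $-3$. Its mixed derivative must vanish:
\[
\sum_{\xi'\ne\xi,\ \eta'\ne\eta}
\frac{n_{\xi'}m_{\eta'}(\xi-\xi')(\eta-\eta')}{((\xi-\xi')\alpha+(\eta-\eta')\beta)^5}=0 .
\]
Expansion in $\alpha/\beta$ gives, for all $d\ge1$, $\xi\in\Xi$ and $\eta\in H$,
\[
\sum_{\xi'}n_{\xi'}(\xi-\xi')^d\cdot\sum_{\eta'\ne\eta}m_{\eta'}(\eta-\eta')^{-3-d}=0 .
\]
The first factor is a polynomial in $\xi$ of degree $d$, so for $d<|\Xi|$ it is nonzero at some $\xi\in\Xi$. Hence the second factor vanishes for $d=1,\dots,|H|-1$. This is a nonsingular Vandermonde system for the positive numbers $m_{\eta'}$, a contradiction.
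\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Choose nonzero finitely generated groups $\Lambda_x,\Lambda_y,\Lambda_t\subset\mathbb C$ containing the $x$-, $y$- and $t$-exponents of $F,G_1,G_2$. Let $\Lambda$ be the group of linear forms with such coefficients. The exponential polynomials with exponents in $\Lambda$ are the regular functions on an algebraic group $\G=\G_x\times\G_y\times\G_t$. Each factor is $\mathbb C$ times a torus, and $\mathbb C^3$ is a Zariski dense subgroup of $\G$. The equation $F=0$ defines an irreducible hypersurface $\Gamma\subset\G$.

If $F$ divides a constant directional derivative of itself, the quotient is constant, by comparison of Newton polytopes and degrees. Then $L$ is invariant in that direction. We may therefore assume that $F_x\not\equiv0$ on $\Gamma$, and that neither $F_y/F_x$ nor $F_t/F_x$ is constant on $\Gamma$.

The derivatives $\partial_x,\partial_y,\partial_t$ act as invariant vector fields on $\G$. So translation by an element of $\G$ preserves both the hypotheses and the conclusion. Lemma \ref{pole}(a), applied to translates, gives
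\begin{equation}\label{CM}
X_{yt}=0,\qquad X_{yy}+X_{tt}=-2L_1
\end{equation}
at every point of $\Gamma$ where $F_xG_1G_2\ne0$. These relations are rational in the derivatives of $F$, with powers of $F_x$ as denominators. Hence they hold wherever $F_x\ne0$ on $\Gamma$.

Choose a point of $\Gamma$ at which $F_x\ne0$ and $F_y/F_x$ differs from the countably many numbers $\theta_y/\theta_x$, $\theta\in\Lambda$. Translate it to the origin. The zero through it is $x=A(y)+B(t)$, and no nonzero $\theta\in\Lambda$ is constant on this surface. By Ax's theorem the surface is Zariski dense in $\Gamma$. In particular $A'$ and $B'$ are nonconstant.

Let $V_1\subset\G_x\times\G_y$ be the Zariski closure of the curve $x=A(y)$. Define $V_2\subset\G_x\times\G_t$ from $x=B(t)$ in the same way. By Ax's theorem each has codimension at most one, and each projects dominantly to its second factor. Multiplication in $\G_x$ maps $V_1\times V_2$ onto a dense subset of $\Gamma$.

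Let $W_1,W_2\subset\G_x$ be components of general fibres of $V_1,V_2$. Their product lies in a fibre of $\Gamma$, so $W_1$, $W_2$ and $\overline{W_1W_2}$ are all irreducible hypersurfaces. Hence $W_1g=\overline{W_1W_2}$ for every $g\in W_2$. Thus $W_1$ is stable under $W_2W_2^{-1}$, and $W_1,W_2$ are cosets of one connected subgroup of codimension one. There are countably many such subgroups, namely $\{x=0\}$ and those of the form $\{e^{px}=1\}$. So one of them stabilizes $\Gamma$. Up to a unit, $F$ is therefore a polynomial in $x$ or in $e^{px}$, with coefficients depending on $y,t$.

This polynomial is irreducible, so its roots $x_1,\dots,x_n$ are simple for general $y,t$. In the two cases,
\[
L=\sum_l\frac2{(x-x_l)^2}\qquad\text{or}\qquad
L=\sum_l\frac{p^2/2}{\sinh^2(p(x-x_l)/2)} .
\]
By (\ref{CM}), $x_k=A_k(y)+B_k(t)$, and $A_k''+B_k''$ is a nonzero constant times the sum $\Phi_k$ of Lemma \ref{finite}. In the second case that lemma is applied to the $px_k$.

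In the first case we must check the product structure in (ii). The functions $A$ and $B$ are algebraic over the fields of quotients of exponential polynomials in $y$ and in $t$, respectively. Their splitting fields are linearly disjoint over $\mathbb C$. So the roots of $F$ are all the sums $A_i+B_j$ of their conjugates. These sums are distinct, because an automorphism of finite order cannot shift a function by a nonzero constant.

Lemma \ref{finite} now applies. Suppose that the differences are independent of $y$; the other case is symmetric. Then $x_k=A(y)+B_k(t)$, and $\Phi_k$ is independent of $y$. Hence $A''$ is a constant, and it is nonzero. In the second case $\prod_ke^{px_k}$ would be a quotient of exponential polynomials with order of growth two in $y$, which is impossible. In the first case $L=f(x-A(y),t)$ with $A$ quadratic, as claimed.
\end{proof}

Irreducibility cannot be dropped. Let $s=ay+bt$ with real $a,b$, where $b<0$ and $a\ne0,\pm b$. Take the Adler-Moser polynomial $F=x^3-s^3$, and
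\[
S^{(1)}=\lambda_1\Big(1+\frac{6\ii xs}{(b+a)F}\Big),\qquad
S^{(2)}=\lambda_2\Big(1+\frac{6\ii xs}{(b-a)F}\Big),
\]
with nonzero real $\lambda_1,\lambda_2$ such that $4\lambda_1^2/(b+a)^2+4\lambda_2^2/(b-a)^2=-b$. Here $L=6x(x^3+2s^3)/F^2$, and
\[
(x/F)_{xx}=Lx/F,\qquad 6\,\partial_s(xs/F)=L,\qquad (\log F)_{xt}=9bx^2s^2/F^2 .
\]
These identities show that (\ref{fluid}) holds. The three pole planes have different slopes in both $y$ and $t$, so $L$ has neither form in Theorem \ref{rigid}. This solution is singular on the real plane $x=s$.

\section{Concluding Remarks}

We have determined when the system (\ref{family}) has bright solitons on both short waves. The coupling $\kappa=1$ of \cite{MOO} is the only one that allows arbitrary wave numbers, and its solutions (\ref{gram}) are nonsingular for all $M$ and $N$. The fluid system (\ref{fluid}) has no general $(M+N)$-soliton solution when $M,N\ge1$, as conjectured in \cite{MOO}. It does have solutions with any number of solitons, on exactly the two families (V) and (W).

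Theorem \ref{main} concerns families with free amplitudes, and Theorem \ref{rigid} concerns individual solutions with an irreducible tau function. We do not know whether a nonsingular solution with a reducible tau function, and with both short waves nonzero, can violate the conclusion of Theorem \ref{rigid}.

\begin{thebibliography}{99}
\bibitem{MOO} K. Maruno, Y. Ohta and M. Oikawa, Glasgow Math. J. {\bf 51A} (2009) 129--135; arXiv:0812.4591.
\bibitem{OMO} Y. Ohta, K. Maruno and M. Oikawa, J. Phys. A {\bf 40} (2007) 7659; arXiv:nlin/0702051.
\bibitem{KVSL} T. Kanna, M. Vijayajayanthi, K. Sakkaravarthi and M. Lakshmanan, J. Phys. A {\bf 42} (2009) 115103; arXiv:0810.2868.
\bibitem{SKVL} K. Sakkaravarthi, T. Kanna, M. Vijayajayanthi and M. Lakshmanan, Phys. Rev. E {\bf 90} (2014) 052912; arXiv:1412.3201.
\bibitem{SSSS} B. Sivatharani, K. Subramanian, A. Sekar and P. Shanmuga Sundaram, Nonlinear Dyn. {\bf 109} (2022) 1935--1946.
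\bibitem{RS} R. Radha and C. Senthil Kumar, arXiv:2308.07043.
\bibitem{Hirota} R. Hirota, {\it The Direct Method in Soliton Theory}, Cambridge University Press, 2004.
\bibitem{Kri} I. Krichever, Integrable linear equations and the Riemann-Schottky problem, arXiv:math/0504192.
\bibitem{Ax} J. Ax, On Schanuel's conjectures, Ann. of Math. {\bf 93} (1971) 252--268.
\end{thebibliography}
\end{document}
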